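\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\s}{\sigma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\ATL}{\widehat{TL}}

\title[Affine Markov traces]{Markov traces on the towers of affine Temperley-Lieb and Hecke algebras of types $\tilde A$, $\tilde B$, $\tilde C$ and $\tilde D$}
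\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all Markov traces on the tower of affine Temperley-Lieb algebras of type $\tilde A$. They depend on infinitely many free parameters, which corrects a uniqueness theorem of Al Harbat. We also classify the Markov traces on the affine Hecke algebras of type $\tilde A$ and, under explicit conditions on the parameters, on the affine Hecke and Temperley-Lieb algebras of types $\tilde B$, $\tilde C$ and $\tilde D$.
\end{abstract}

\maketitle

\section{Introduction}

The Jones and HOMFLYPT polynomials come from Markov traces on the Temperley-Lieb and Hecke algebras of type $A$ \cite{Jo}. Once the parameters and the normalization are fixed, these traces are unique. The other classical finite types have more Markov traces. They were classified by Geck and Lambropoulou in type $B$ \cite{GL} and by Geck in type $D$ \cite{Ge}; see \cite{TZ} for a recent construction. Lambropoulou \cite{La} treated the extended affine Hecke algebras of type $A$, and recovered the skein module of the solid torus computed in \cite{HK,Tu}.

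For affine Coxeter groups even the tower has to be built, since one member of a family is not a parabolic subgroup of the next. Al Harbat built such towers in type $\tilde A$ \cite{AH}, and later in types $\tilde C$, $\tilde B$ and $\tilde D$ \cite{AHC,AHBD}. The main theorem of \cite{AH} asserts that the Temperley-Lieb tower of type $\tilde A$ has only one normalized Markov trace, the pull-back $\rho$ of the trace of Jones. The existence statement is correct, but the uniqueness statement is not: the Jones polynomial of a link together with the axis of the solid torus already gives a second trace. We locate the faulty step in Remark \ref{error}.

In this paper we solve the classification problem for that tower, and extend the solution to the Hecke algebras and to the three other classical affine families. The Markov traces on a tower are the linear forms on a universal module. We prove that this module is free, with the following basis; the notation is explained in sections 2 and 4.

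\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c}
type & Temperley-Lieb tower & Hecke tower\\ \hline
$\tilde A$ & $[(ff')^kf]$, \ $k\ge0$ & $s_{k_1}\cdots s_{k_r}$, \ $k_i\neq0$, \ $\sum k_i=0$\\
$\tilde C$ & $1,\ x,\ y,\ xy$ & $x^iy^j$, \ $i,j\ge 0$\\
$\tilde B$ & $1,\ x^2,\ y,\ x^2y$ & $x^{2i}y^j$, \ $i,j\ge 0$\\
$\tilde D$ & $1,\ x^2,\ y^2,\ x^2y^2$ & $x^{2i}y^{2j}$, \ $i,j\ge 0$
\end{tabular}
\end{center}

The first line holds over any commutative ring in which the parameters, including the value of a trivial loop, are invertible. For the other lines we exclude some parameters. Over a field, we ask that $q$ is not a root of unity in the Temperley-Lieb case. In the Hecke case we ask that the stabilization parameter $v$ satisfies $v^2\notin q^{\Z}$, and also $v^2\notin -q^{\Z}$ in type $\tilde D$. For the Hecke tower of type $\tilde C$ we show that the condition is necessary when $q$ is not a root of unity. We do not classify the traces at the excluded parameters.

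Several ideas below come from earlier work. In type $\tilde A$, the Hecke case is a short deduction from \cite{La}, and the Temperley-Lieb case is modelled on the Jones polynomial in the solid torus \cite{HP}. Braids of type $\tilde C$ close to links in the complement of a two-component unlink \cite{LR}, which is a connected sum of two solid tori; a spanning set for a related Hecke algebra is given in \cite{KL}. Przytycki \cite{Pr} and Gilmer and Zhong \cite{GZ} proved that, after localization, the skein module of a connected sum is a tensor product (see \cite{BLP} for the Kauffman bracket without localization). For generic parameters, our answer for the Hecke tower of type $\tilde C$ is the one that \cite{GZ} predicts, and Lemma \ref{cut} is an algebraic form of their handle slide. It also resembles the recursions of Weingarten calculus \cite{CM}. In \cite{GZ} one inverts all the $q^n-1$, and a polynomial for each pair of nonempty Young diagrams of equal size. We only invert the $v^2q^j-1$, so $q$ may be a root of unity. The use of rectangular Young diagrams to construct traces is due to Orellana \cite{Or} in type $B$, and the passage to subalgebras of index two follows the finite type $D$ \cite{Ge}. We know of no earlier classification of the Markov traces in types $\tilde B$, $\tilde C$ or $\tilde D$.

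Here is the plan of the paper. Section 2 introduces the algebras and states the known results that we use. Section 3 defines the towers and their Markov traces, and compares a graded tower with its part of degree zero.

In section 4 we find spanning sets for the universal modules. The central step is Theorem \ref{split}: a Markov trace of type $\tilde C$ is determined by its values on the elements in which the two ends of the Coxeter graph do not interact.

In section 5 we construct enough traces to show that these spanning sets are bases. This gives the main results, Theorems \ref{mainA} and \ref{mainC}.

\section{The affine Hecke and Temperley-Lieb algebras}

Let $K$ be a commutative ring with three units $p,v,d$. We put $q=p^2$ and $z=p-p^{-1}$, and we assume that
\[ zd=v-v^{-1}. \]
Whenever we deal with Temperley-Lieb algebras we take
\[ v=q^{-1},\qquad d=-(p+p^{-1}), \]
so in that case we only require $p$ and $1+q$ to be invertible.

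\subsection{Type $A$}
The Hecke algebra $H_n$ is generated by $\s_1,\dots,\s_{n-1}$, subject to the braid relations and to $\s_i-\s_i^{-1}=z$. The generators of \cite{AH} are $g_{\s_i}=p\s_i$ and $T_{\s_i}=q\s_i$. We write $\Delta_n$ for the half twist, so that $\Delta_n\s_i\Delta_n^{-1}=\s_{n-i}$, and $h\mapsto h^{(m)}$ for the shift $\s_i\mapsto\s_{m+i}$. Put $L_1=\omega_1=1$ and
\[ L_{n+1}=\s_nL_n\s_n,\qquad
\omega_{n+1}=\omega_n(1+p\s_n+p^2\s_n\s_{n-1}+\dots+p^n\s_n\cdots\s_1). \]
The element $\omega_3$ is $V(g_{\s_1},g_{\s_2})$ in the notation of \cite{AH}, and $H_n/(\omega_3)$ is the Temperley-Lieb algebra. Here and below, a relation is imposed only in those ranks where it makes sense. We use the following classical facts \cite{Jo,We,GP}.

\begin{itemize}
\item[(A1)] There are traces $\tr_n:H_n\to K$ with $\tr_n(1)=d^n$ and $\tr_{n+1}(h\s_n)=v\tr_n(h)$ for $h\in H_n$. They satisfy $\tr_{m+n}(hh'^{(m)})=\tr_m(h)\tr_n(h')$ for $h\in H_m$, $h'\in H_n$.
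\item[(A2)] Over a field containing $\Q(p)$, with $p$ an indeterminate, $H_n$ is split semisimple. The simple module of shape $\lambda$ has a seminormal basis, indexed by the standard tableaux and adapted to $H_1\subset H_2\subset\cdots$. On it $L_i$ acts by $q^{\ct}$, where $\ct$ is the content (column minus row) of the box containing $i$. If $i$ and $i+1$ lie in the same column of a tableau, then $1+p\s_i$ kills the corresponding vector. The element $\omega_3$ kills the module exactly when $\lambda$ has at most two columns.
\item[(A3)] Over such a field, let $e_\lambda$ be the central idempotent of this module and $n_\lambda$ its dimension. Then, with $\mathrm{hk}$ denoting the hook length,
\[ \tr_n(e_\lambda)=n_\lambda\prod_{\square\in\lambda}
\frac{vp^{\ct(\square)}-v^{-1}p^{-\ct(\square)}}{p^{\mathrm{hk}(\square)}-p^{-\mathrm{hk}(\square)}}. \]
In particular, for $v=q^{-1}$ the trace factors through $H_n/(\omega_3)$.
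\end{itemize}
Both $H_k$ and $H_k/(\omega_3)$ are free over $\Z[p^{\pm1}]$. Hence (A2) gives, over every $K$,
\begin{equation}\label{minpol}
\prod_{-k<i<k}(L_k-q^i)=0\ \text{ in }H_k,\qquad
\prod_{-k<i\le1}(L_k-q^i)=0\ \text{ in }H_k/(\omega_3).
\end{equation}

\subsection{Type $\tilde A$}
The extended affine Hecke algebra $\cE_n$ is generated by $H_n$ and a unit $t$, with relations $t\s_1t\s_1=\s_1t\s_1t$ and $t\s_i=\s_it$ for $i\ge2$. Put
\[ t_1=X_1=t,\qquad t_{i+1}=\s_it_i\s_i^{-1},\qquad X_{i+1}=\s_iX_i\s_i. \]
Then $t_{n+1}$ commutes with $H_n$, and $X_{n+1}$ commutes with $\cE_n$.

We grade $\cE_n$ by the exponent sum of $t$. Let $\pi=t\s_1\cdots\s_{n-1}$ and, for $n\geq 2$, $a_n=\pi\s_{n-1}\pi^{-1}$. It is well known (see \cite{GrL}) that $\cE_n=\widehat H_n\rtimes\langle\pi\rangle$. Here the part $\widehat H_n$ of degree zero is the Hecke algebra of type $\tilde A_{n-1}$ on the generators $\s_1,\dots,\s_{n-1},a_n$, with $\widehat H_1=K$, and $\pi$ acts by rotating the Coxeter graph. The conjugates of $\omega_3$ by the powers of $\pi$ are the defining relations of the affine Temperley-Lieb algebra $\ATL_n$. So $\ATL_n$ is the part of degree zero of $\cE_n/(\omega_3)$. The algebra $\ATL_2=\widehat H_2$ is generated by the idempotents
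\[ f=\frac{1+p\s_1}{1+q},\qquad f'=\frac{1+pa_2}{1+q}=tft^{-1}. \]

Let $S$ be the polynomial ring over $K$ in variables $s_k$, $k\in\Z\setminus\{0\}$, and put $s_0=d$. We state Lambropoulou's results with her trace multiplied by $d^n$ in rank $n$.

\begin{theorem}[{\cite[\S\S3--4]{La}}]\label{lam}
We have $\cE_{n+1}=\cE_n\s_n\cE_n+\sum_{k\in\Z}\cE_nt_{n+1}^k$. There are traces $\Theta_n:\cE_n\to S$ such that $\Theta_1(t^k)=s_k$ and, for $h\in\cE_n$ and $k\in\Z$,
\[ \Theta_{n+1}(h\s_n)=v\,\Theta_n(h),\qquad \Theta_{n+1}(ht_{n+1}^k)=s_k\,\Theta_n(h). \]
\end{theorem}

\subsection{Types $\tilde C$, $\tilde B$ and $\tilde D$}\label{types}
Fix units $P,P',Q,Q'$ of $K$. The Hecke algebra $\cC_n$ of type $\tilde C_n$ has generators $t,\s_1,\dots,\s_{n-1},b_n$. Its relations are those of $\cE_n$, the quadratic relations
\[ (t-P)(t-P')=0,\qquad (b_n-Q)(b_n-Q')=0, \]
and, for $n\ge2$, the relations
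\[ b_n\s_{n-1}b_n\s_{n-1}=\s_{n-1}b_n\s_{n-1}b_n,\qquad b_nt=tb_n,\qquad b_n\s_i=\s_ib_n\quad(i\le n-2). \]
Put
\[ \Omega=(1+p\s_1)(t-P')(\s_1t\s_1-P'),\qquad
\Omega'=(1+p\s_{n-1})(b_n-Q')(\s_{n-1}b_n\s_{n-1}-Q'). \]
For $\nu,\nu'\in\{2,3\}$, let $\cC_n^{\nu,\nu'}$ be the quotient of $\cC_n$ by $\omega_3$, by $\Omega$ if $\nu=2$, and by $\Omega'$ if $\nu'=2$. We also write $\cC_n^{\infty,\infty}=\cC_n$. The Temperley-Lieb algebra of type $\tilde C_n$ is $\cC_n^{2,2}$. For the equal parameters $(P,P')=(Q,Q')=(q,-1)$, each of $\Omega,\Omega'$ is the usual sum of the eight standard basis elements of a subalgebra of type $B_2$.

If $(P,P')=(1,-1)$, then $\cC_n$ is graded by the parity of $t$. Comparing presentations shows that, for $n\ge3$, it is the crossed product by $\langle t\rangle$ of the Hecke algebra of type $\tilde B_n$ on the generators $t\s_1t,\s_1,\dots,\s_{n-1},b_n$. This Hecke algebra is therefore the part of degree zero.

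If also $(Q,Q')=(1,-1)$, then $\cC_n$ is graded by $(\Z/2)^2$, by the parities of $t$ and $b_n$. For $n\ge4$ the part of degree zero is, in the same way, the Hecke algebra of type $\tilde D_n$ on the generators $t\s_1t,\s_1,\dots,\s_{n-1},b_n\s_{n-1}b_n$.

In both cases the Temperley-Lieb relations attached to the simple edges are conjugates of $\omega_3$ in $\cC_n$, and the graph automorphisms permute the relations. Hence the Temperley-Lieb algebras of types $\tilde B_n$ and $\tilde D_n$ are the parts of degree zero of $\cC_n^{3,2}$ and $\cC_n^{3,3}$.

\section{The towers and their Markov traces}

A \emph{tower} $\cA$ is a sequence of algebras $(\cA_n)_{n\ge1}$, with homomorphisms $H_n\to\cA_n$ and $F:\cA_n\to\cA_{n+1}$, such that $F(\s_i)=\s_i$ and $\s_{n+1}$ commutes with $F^2(\cA_n)$. We do not need $F$ to be injective, and we omit it when no confusion can arise.

The algebras $\cE_n$ form a tower with $F(t)=t$. For $n\ge2$ the braid relations give $F(a_n)=\s_na_{n+1}\s_n^{-1}$, so the induced tower $(\ATL_n)$ is the tower of \cite{AH}. The algebras $\cC_n$ form a tower with
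\[ F(t)=t,\qquad F(b_n)=\s_nb_{n+1}\s_n^{-1}. \]
Indeed, on $\s_1,\dots,\s_{n-1},b_n$ this map is the shift $\s_i\mapsto\s_{i+1}$, $b_n\mapsto b_{n+1}$, followed by conjugation by $\s_n\cdots\s_1$, and $F(b_n)$ commutes with $t$ for $n\ge 2$. The same description shows that $F$ passes to the quotients $\cC_n^{\nu,\nu'}$. The towers of types $\tilde B$ and $\tilde D$ are obtained by restriction to degree zero.

\begin{definition}\label{def}
A \emph{Markov trace} on $\cA$ is a family of traces $\tau_n$ on $\cA_n$, with values in a fixed $K$-module, such that
\begin{equation}\label{markov}
\tau_{n+1}(F(h)\s_n)=v\,\tau_n(h),\qquad \tau_{n+1}(F(h))=d\,\tau_n(h)\qquad(h\in\cA_n).
\end{equation}
It is \emph{normalized} if it has values in $K$ and $\tau_1(1)=1$.
\end{definition}

These conditions imply $\tau_{n+1}(F(h)\s_n^{\pm1})=v^{\pm1}\tau_n(h)$. For $K$-valued traces the converse holds if $q-1$ is not a zero divisor. In that case a normalized Markov trace on $(\ATL_n)$ is exactly an affine Markov trace in the sense of \cite[Definition 3.3]{AH}; the invariance under rotation required there is automatic, by Lemma \ref{graded}(1) applied to $X_{n+1}$. The second equality of \eqref{markov} is used in \cite{AH} for every $q$, and we have made it part of the definition.

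Let $M(\cA)$ be the quotient of $\bigoplus_n\cA_n$ by the span of the commutators and of the relations \eqref{markov}. We write $[h]_n$, or $[h]$, for the class of $h\in\cA_n$. Markov traces are the same thing as linear maps on $M(\cA)$, and the formation of $M(\cA)$ commutes with change of ground ring.

Let $i\le n$, and let $w$ be $\s_n\cdots\s_{i+1}$ or $\s_n^{-1}\cdots\s_{i+1}^{-1}$. By the braid relations, $\theta=w\s_iw^{-1}$ is also a conjugate of $\s_n$ by a braid in $\s_1,\dots,\s_{n-1}$. Therefore every Markov trace satisfies
\begin{equation}\label{two}
\tau_{n+1}\big(F(h)\,\theta^{\pm1}F(h')\big)=v^{\pm1}\tau_n(hh')\qquad(h,h'\in\cA_n).
\end{equation}

The next lemma shows that the rank at which a tower starts does not matter. In particular, in types $\tilde B$ and $\tilde D$ we may use the parts of degree zero for all $n\ge1$.

\begin{lemma}\label{trunc}
A family of traces $(\tau_n)_{n>m}$ satisfying \eqref{markov} extends uniquely to a Markov trace.
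\end{lemma}

\begin{proof}
We must set $\tau_m=d^{-1}\tau_{m+1}\circ F$, which is a trace. For $h\in\cA_m$,
\[ d\,\tau_{m+1}(h\s_m)=\tau_{m+2}(h\,\s_{m+1}^{-1}\s_m\s_{m+1})=v\,\tau_{m+1}(h)=vd\,\tau_m(h). \]
So \eqref{markov} holds for $n=m$, and we continue downwards.
\end{proof}

Suppose now that $\cA$ is graded by an abelian group $\Gamma$. By this we mean that $F$ preserves degrees, that the $\s_i$ have degree zero, and that $\cA_1$ has a homogeneous unit in each degree. Then $M(\cA)$ is graded too. We mark parts of degree zero by a superscript $0$. If $\tau$ is a Markov trace on $\cA^0$ and $\gamma\in\Gamma$, put $\tau_n^\gamma(h)=\tau_n(ghg^{-1})$, where $g\in\cA_n$ is a unit of degree $\gamma$. This does not depend on the choice of $g$.

\begin{lemma}\label{graded}
\begin{enumerate}
\item If for each $n$ some unit of degree $\gamma$ in $\cA_{n+1}$ commutes with $F(\cA_n)$, then $\tau^\gamma=\tau$.
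\item If $\tau^\gamma=\tau$ for all $\tau$ and all $\gamma$, then $M(\cA^0)\to M(\cA)^0$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $d\,\tau_n^\gamma(h)=\tau_{n+1}^\gamma(F(h))=\tau_{n+1}(F(h))=d\,\tau_n(h)$.

(2) The map is onto. It is injective if every Markov trace on $\cA^0$ extends to $\cA$. Extend $\tau$ by zero in the nonzero degrees; then \eqref{markov} still holds. If $h,h'$ have degrees $\gamma,-\gamma$ and $g$ is a unit of degree $\gamma$, then
\[ \tau_n(hh')=\tau_n(hg^{-1}\cdot gh')=\tau_n(gh'hg^{-1})=\tau_n(h'h).\qedhere \]
\end{proof}

Using the powers of $X_{n+1}$, we obtain:

\begin{corollary}\label{degA}
$M(\widehat H)=M(\cE)^0$ and $M(\ATL)=M(\cE/(\omega_3))^0$.
\end{corollary}

\section{On the space of Markov traces}

\subsection{Quotients of the extended tower}
In this subsection $\cA$ is a quotient of the tower $\cE$. Put $\one=d^{-1}[1]_1$. Let $S_{\le n}$ be the span of the monomials of $S$ with at most $n$ factors. The following lemma is the algebraic form of the product in the skein module of the solid torus.

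\begin{lemma}\label{module}
The rule $s_k[h]_n=[ht_{n+1}^k]_{n+1}$ makes $M(\cA)$ an $S$-module, and the image of $\cA_n$ in it is $S_{\le n}\one$. Moreover, $\Theta$ induces an isomorphism $M(\cE)\cong S$.
\end{lemma}

\begin{proof}
We first show that $h\mapsto[ht_{n+1}^k]_{n+1}$ is a Markov trace. For any element $e$, the quadratic relation gives
\begin{equation}\label{switch}
\s_i^{-1}e\s_i-\s_ie\s_i^{-1}=z(\s_ie-e\s_i).
\end{equation}
Put $w=\s_n\cdots\s_2$ and $\theta=w\s_1w^{-1}$. Since $t(\s_1t^k\s_1^{-1})t^{-1}=\s_1^{-1}t^k\s_1$, we get
\[ t\,t_{n+1}^kt^{-1}-t_{n+1}^k=z(\theta t^k-t^k\theta). \]
By \eqref{two}, $[h\theta t^k]=[ht^k\theta]$ for $h\in\cA_n$. Hence $[t^{-1}ht\,t_{n+1}^k]=[ht_{n+1}^k]$. As $t_{n+1}$ commutes with $H_n$, the map is a trace. Next, $\s_{n+1}$ commutes with $h$, so
\[ [ht_{n+2}^k]_{n+2}=d\,[ht_{n+1}^k]_{n+1},\qquad
[h\s_nt_{n+2}^k]_{n+2}=[h\,\s_{n+1}^{-1}\s_n\s_{n+1}\,t_{n+1}^k]_{n+2}=v\,[ht_{n+1}^k]_{n+1}. \]
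Thus $s_k$ is a well-defined operator on $M(\cA)$, and $s_0$ acts by $d$.

Write $e=t_{n+1}$ and $\s=\s_{n+1}$. Then
\[ s_ls_k[h]=s_l[e^kh]=[e^kh\,\s e^l\s^{-1}]=[he^l\,\s^{-1}e^k\s],\qquad
s_ks_l[h]=[he^l\,\s e^k\s^{-1}]. \]
These are equal by \eqref{switch} and \eqref{two}, so the operators commute.

We have $s_k\one=[t^k]_1$, and so $s_{k_1}\cdots s_{k_n}\one=[t_1^{k_1}\cdots t_n^{k_n}]_n$. Hence the image of $\cA_n$ contains $S_{\le n}\one$. The reverse inclusion follows by induction from \eqref{two} and the decomposition in Theorem \ref{lam}. Finally, $\Theta$ is $S$-linear and sends the generator $\one$ to $1$, so it is an isomorphism.
\end{proof}

\begin{lemma}\label{lead}
We have $[t_1^{k_1}\cdots t_n^{k_n}\omega_n]_n\in s_{k_1}\cdots s_{k_n}\one+S_{\le n-1}\one$. Consequently, if $\omega_3=0$ in $\cA_3$, then $M(\cA)=S_{\le2}\one$.
\end{lemma}

\begin{proof}
The element $t_{n+1}$ commutes with $\omega_n$, and $t_{n+1}^k\s_n=\s_nt_n^k$. So for $h\in\cA_n$ we have
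\[ ht_{n+1}^k\omega_{n+1}\in h\omega_nt_{n+1}^k+\cA_n\s_n\cA_n. \]
The first assertion follows by induction. If $\omega_3=0$, it gives $S_{\le3}\one=S_{\le2}\one$. Then $S_{\le2}\one$ is an $S$-submodule containing $\one$, hence the whole module.
\end{proof}

Fix $(\nu,\nu')$ in $\{2,3\}^2$, or equal to $(\infty,\infty)$. Let $\cL_n$ be the quotient of $\cE_n$ by $(t-P)(t-P')$, by $\omega_3$ if $\nu<\infty$, and by $\Omega$ if $\nu=2$. Define $\cR_n$ in the same way from $Q,Q',\nu'$. We write $x^i=s_1^i\one\in M(\cL)$ and $y^j=s_1^j\one\in M(\cR)$. For $\nu=\infty$ the next statement is contained in \cite{GL}.

\begin{corollary}\label{oneend}
$M(\cL)$ is spanned by the $x^i$ with $0\le i<\nu$, and $M(\cR)$ by the $y^j$ with $0\le j<\nu'$.
\end{corollary}

\begin{proof}
Each $t_n$ satisfies the quadratic relation of $t$, so each $s_k$ acts as an element of $K+Ks_1$. This settles $\nu=\infty$, and Lemma \ref{lead} settles $\nu=3$. Let $\nu=2$. The terms of $\Omega$ with at most one letter $t$ have their classes in $K\one+Kx$. Since $\s_1(1+p\s_1)=p(q+p\s_1^{-1})$, the remaining term has class
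\[ [t\s_1t\s_1(1+p\s_1)]_2=pqv\,[t^2]_1+q\,x^2. \]
So $\Omega=0$ gives $x^2\in K\one+Kx$.
\end{proof}

\subsection{Split elements}
In this subsection $\cA=\cC^{\nu,\nu'}$. For $n\le N$ we map $\cL_n$ to $\cA_N$ by $t\mapsto t$, $\s_i\mapsto\s_i$. In $\cR_n$ we write $b_1$ in place of $t$, and put
\[ b_n=\s_{n-1}^{-1}\cdots\s_1^{-1}\,b_1\,\s_1\cdots\s_{n-1}=\Delta_n^{-1}b_1\Delta_n. \]
The shift extends to a homomorphism $\cR_n\to\cA_{m+n}$, $\beta\mapsto\beta^{(m)}$, with $b_n\mapsto b_{m+n}$. Checking on generators, we find
\begin{equation}\label{shift}
F(\beta^{(m)})=F(\beta)^{(m)}=(\s_{m+n}\cdots\s_{m+1})\,\beta^{(m+1)}\,(\s_{m+n}\cdots\s_{m+1})^{-1}.
\end{equation}

\begin{definition}
A \emph{split element} is a product $\alpha\beta^{(m)}\in\cA_{m+n}$, with $m,n\ge1$, $\alpha\in\cL_m$ and $\beta\in\cR_n$.
\end{definition}

\begin{lemma}\label{pair}
The rule $[\alpha]_m\otimes[\beta]_n\mapsto[\alpha\beta^{(m)}]_{m+n}$ defines a linear map $M(\cL)\otimes M(\cR)\to M(\cA)$.
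\end{lemma}

\begin{proof}
The two factors of a split element commute, so its class is a trace in each of them. The conditions \eqref{markov} in the variable $\beta$ follow from the first equality of \eqref{shift}. The element $w=\s_{m+n}\cdots\s_{m+1}$ commutes with $\alpha$. Conjugation by $w$ takes $\alpha\beta^{(m+1)}$ to $F(\alpha\beta^{(m)})$, and takes $\alpha\s_m\beta^{(m+1)}$ to $\alpha(w\s_mw^{-1})F(\beta^{(m)})$. With \eqref{two}, this gives the conditions in the variable $\alpha$.
\end{proof}

We denote the image of $x^i\otimes y^j$ by $x^iy^j$. Our goal is to show that the map of Lemma \ref{pair} is onto. With type $\tilde D$ in mind, we allow a sign.

Let $\epsilon=\pm1$. An \emph{$\epsilon$-trace} is a family of linear maps $\eta_n$ on $\cA_n$ that satisfies \eqref{markov} and
\[ \eta_n(h\s_i)=\eta_n(\s_ih),\qquad \eta_n(ht)=\epsilon\,\eta_n(th),\qquad \eta_n(hb_n)=\epsilon\,\eta_n(b_nh). \]
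Thus a $1$-trace is a Markov trace. Formula \eqref{two} holds for every $\epsilon$-trace: when $h'$ is a word, moving it to the front and then back produces the same sign twice. We consider the condition
\begin{itemize}
\item[$(*_\epsilon)$] $\epsilon v^2q^j-1$ is a unit, for all $j\in\Z$ if $\nu=\infty$, and for all $j\le1$ if $\nu<\infty$.
\end{itemize}
If $\nu<\infty$, then $(*_1)$ says that $q^j-1$ is a unit for all $j\ge1$, and it implies $(*_{-1})$.

\begin{theorem}\label{split}
Assume $(*_\epsilon)$. Then an $\epsilon$-trace that vanishes on the split elements is zero.
\end{theorem}

We prove three lemmas first. In them $\eta$ is any $\epsilon$-trace, and $(*_\epsilon)$ is not assumed.

\begin{lemma}\label{sep}
If $\eta_n(\alpha\beta^{(0)})=0$ for all $n$, all $\alpha\in\cL_n$ and all $\beta\in\cR_n$, then $\eta=0$.
\end{lemma}

\begin{proof}
Let $h$ be a word in $t$, the $\s_i^{\pm1}$ and $b_n$. We show that $\eta_n(h\alpha\beta^{(0)})=0$, for all $n,\alpha,\beta$ at once, by induction on the number of letters $b_n$ in $h$. If there is none, this is the hypothesis. Otherwise, after absorbing the end of $h$ in $\alpha$, we may assume that $h=h'b_n$. We have $F(b_n)\s_n=\s_nb_{n+1}$, and $b_{n+1}$ commutes with $\alpha$. So \eqref{two} gives
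\[ v\,\eta_n(h'b_n\,\alpha\beta^{(0)})=\eta_{n+1}\big(F(h')\cdot\s_n\alpha\cdot (b_{n+1}F(\beta))^{(0)}\big). \]
The right side vanishes by induction.
\end{proof}

There is a second way to add a strand, namely $F'(h)=b_{n+1}F(h)b_{n+1}^{-1}$ for $h\in\cA_n$. This map fixes $t$ and the $\s_i$, and $F'(b_n)=\s_n^{-1}b_{n+1}\s_n$. Hence, for $\beta\in\cR_n$,
\begin{equation}\label{shift2}
F'(\beta^{(m)})=(\s_{m+n}^{-1}\cdots\s_{m+1}^{-1})\,\beta^{(m+1)}\,(\s_{m+n}^{-1}\cdots\s_{m+1}^{-1})^{-1}.
\end{equation}

\begin{lemma}\label{under}
With $\theta,h,h'$ as in \eqref{two}, we have $\eta_{n+1}(F'(h)\,\theta\,F'(h'))=\epsilon v\,\eta_n(hh')$.
\end{lemma}

\begin{proof}
It is enough to treat $\theta=\s_n$. The braid relation between $\s_n$ and $b_{n+1}$ gives $b_{n+1}^{-1}\s_nb_{n+1}=F(b_n)\s_nF(b_n)^{-1}$. So the left side equals
\[ \epsilon\,\eta_{n+1}\big(F(h)\,b_{n+1}^{-1}\s_nb_{n+1}\,F(h')\big)
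=\epsilon\,\eta_{n+1}\big(F(hb_n)\,\s_n\,F(b_n^{-1}h')\big)=\epsilon v\,\eta_n(hh').\qedhere \]
\end{proof}

Now fix $n$. For $\alpha\in\cL_n$, $\beta\in\cR_n$ and $0\le k\le n$, put
\[ \Phi_k(\alpha,\beta)=\eta_{2n-k}\big(\alpha\,\beta^{(n-k)}\big). \]
Here the two factors have $k$ strands in common. Comparing $F$ with $F'$ allows us to lower this number.

\begin{lemma}\label{cut}
Let $1\le k\le n$. Put $j=n-k+1$, $c=\s_{n-1}\cdots\s_j$ and $L=L_k^{(n-k)}$. Then
\[ \Phi_k\big(\alpha(\epsilon vL-v^{-1}),\beta\big)
=z\sum_{i=j}^{n}\Phi_{k-1}\big(\s_j^{-1}\cdots\s_{i-1}^{-1}\,\alpha\,c,\ \beta\,\s_{i+1-j}\cdots\s_{k-1}\big), \]
where empty products are equal to $1$.
\end{lemma}

\begin{proof}
Put $N=2n-k$ and $w=\s_N\cdots\s_{n+1}$; this element commutes with $\cL_n$. By \eqref{shift},
\[ F(\beta^{(j-1)})=(w\s_nc)\,\beta^{(j)}\,(w\s_nc)^{-1}. \]
Use \eqref{two} to insert $w\s_n^{-1}w^{-1}$ between $\alpha$ and this element, and then conjugate by $w^{-1}$. The result is
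\[ v^{-1}\Phi_k(\alpha,\beta)=\eta_{N+1}\big(\alpha\,c\,\beta^{(j)}\,\s_j^{-1}\cdots\s_n^{-1}\big). \]
Next put $\bar w=\s_N^{-1}\cdots\s_{n+1}^{-1}$ and $\bar c=\s_{n-1}^{-1}\cdots\s_j^{-1}$, so that $L\bar c=c$. By \eqref{shift2},
\[ F'(\beta^{(j-1)})=(\bar w\s_n^{-1}\bar c)\,\beta^{(j)}\,(\bar w\s_n^{-1}\bar c)^{-1}. \]
Use Lemma \ref{under} to insert $\bar w\s_n\bar w^{-1}$ between $\alpha L$ and this element. In the same way we get
\[ \epsilon v\,\Phi_k(\alpha L,\beta)=\eta_{N+1}\big(\alpha\,c\,\beta^{(j)}\,\s_j\cdots\s_n\big). \]
We subtract the two formulas, using the telescoping identity
\[ \s_j\cdots\s_n-\s_j^{-1}\cdots\s_n^{-1}=z\sum_{i=j}^n(\s_{i+1}\cdots\s_n)(\s_j^{-1}\cdots\s_{i-1}^{-1}), \]
in which the two brackets commute. The first bracket is $(\s_{i+1-j}\cdots\s_{k-1})^{(j)}$, and we absorb it in $\beta^{(j)}$. The second lies in $\cL_n$, and we move it cyclically to the left of $\alpha$.
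\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
By \eqref{minpol} and $(*_\epsilon)$, the element $\epsilon vL-v^{-1}$ is annihilated by a polynomial whose constant term is a unit. So it is invertible in $\cL_n$, and Lemma \ref{cut} shows that $\Phi_{k-1}=0$ implies $\Phi_k=0$. We have $\Phi_0=0$ by hypothesis. Hence $\Phi_n=0$, for every $n$, and Lemma \ref{sep} applies.
\end{proof}

\begin{corollary}\label{span}
Assume $(*_1)$. Then $M(\cC^{\nu,\nu'})$ is spanned by the $x^iy^j$ with $i<\nu$ and $j<\nu'$.
\end{corollary}

\begin{proof}
By Lemma \ref{pair} and Corollary \ref{oneend}, the span of these elements contains the classes of all split elements. Apply Theorem \ref{split} to the Markov trace $h\mapsto[h]$, taken modulo this span.
\end{proof}

\subsection{Traces in types $\tilde B$ and $\tilde D$}

\begin{proposition}\label{degBD}
Let $\cA$ be one of the graded towers of \S\ref{types}, so that $\cA^0$ is a Hecke or Temperley-Lieb tower of type $\tilde B$ or $\tilde D$. In type $\tilde D$, assume $(*_{-1})$. Then $M(\cA^0)=M(\cA)^0$.
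\end{proposition}

\begin{proof}
The unit $X_{n+1}b_{n+1}$ commutes with $F(\cA_n)$. Indeed, both factors commute with $\cL_n$. Conjugation by $b_{n+1}$ sends $F(b_n)$ to $\s_n^{-1}b_{n+1}\s_n$, and conjugation by $X_{n+1}=\s_nX_n\s_n$ sends this back to $F(b_n)$, because $X_n$ commutes with $b_{n+1}$. In type $\tilde B$ this unit is odd, and Lemma \ref{graded} gives the result.

In type $\tilde D$, let $\tau$ be a Markov trace on $\cA^0$. The same unit gives $\tau^{(1,1)}=\tau$, so $\tau^{(1,0)}=\tau^{(0,1)}$. Call this family $\tau'$. By Lemma \ref{graded}, it remains to show that $\tau'=\tau$.

Since $t$ commutes with $\s_n$ for $n\ge2$, the family $\tau'$ satisfies \eqref{markov} for $n\ge2$. Also $\tau'_1=d^{-1}\tau'_2\circ F$, so $\tau'$ is a Markov trace by Lemma \ref{trunc}. Conjugation by $t$ or by $b_n$ exchanges $\tau$ and $\tau'$. Hence $\eta=\tau-\tau'$, extended by zero to $\cA$, is a $(-1)$-trace.

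Let $\alpha\beta^{(m)}\in\cA_N$ be a split element with both factors of degree zero. By \eqref{shift},
\[ d\,\eta_N(\alpha\beta^{(m)})=\eta_{N+1}(\alpha\beta^{(m+1)}). \]
The unit $X_{m+1}$ has degree $(1,0)$ and commutes with $\alpha\beta^{(m+1)}$, so $\tau$ and $\tau'$ agree on this element. Thus $\eta$ vanishes on all split elements, and $\eta=0$ by Theorem \ref{split}.
\end{proof}

\section{Affine Markov traces: existence and classification}

\subsection{Existence}
In this subsection $K=\Q(p,v)$ in the Hecke case, and $K=\Q(p)$ in the Temperley-Lieb case. We apply the construction of \cite{Or} at both ends of the Coxeter graph.

A \emph{datum} for $(P,P',\nu)$ is a pair $(\lambda,\kappa)$ of one of two kinds:
\begin{itemize}
\item $\lambda$ is a rectangle with $r\ge1$ rows and $l\ge1$ columns, and $(P,P')=(\kappa q^l,\kappa q^{-r})$;
\item $\lambda=\emptyset$ and $\kappa\in\{P,P'\}$.
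\end{itemize}
If $\nu<\infty$ we require $l=1$ in the first kind. If $\nu=2$ we also require $\kappa=P'$ in the second. Put
\[ \xi(\lambda,\kappa)=\kappa\Big(d+vz\sum_{\square\in\lambda}q^{\ct(\square)}\Big). \]
For a rectangle the sum is $(q^l-1)(1-q^{-r})/z^2$, and so
\begin{equation}\label{xi}
z\,\xi(\lambda,\kappa)=v(P+P')-v^{-1}\kappa-vPP'\kappa^{-1}.
\end{equation}
If $l=1$ and $v=q^{-1}$, this gives $\xi(\lambda,\kappa)=-(P+P')/p$.

\begin{proposition}\label{exist}
Let $(\lambda,\kappa)$ be a datum for $(P,P',\nu)$, and $(\mu,\kappa')$ a datum for $(Q,Q',\nu')$. There is a Markov trace $\tau$ on $\cC^{\nu,\nu'}$ such that $\tau(x^iy^j)=\xi(\lambda,\kappa)^i\,\xi(\mu,\kappa')^j$ for all $i,j\ge0$.
\end{proposition}

\begin{proof}
Put $m=|\lambda|$, $m'=|\mu|$, $N=m+n+m'$ and $e=e_\lambda e_\mu^{(m+n)}\in H_N$, with $e_\emptyset=1$ and $\tr_0(1)=1$. Consider the assignment
\[ \s_i\mapsto\s_{m+i},\qquad t\mapsto\kappa L_{m+1},\qquad
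b_n\mapsto\kappa'(\s_{m+n}\cdots\s_{N-1})(\s_{N-1}\cdots\s_{m+n}). \]
The last element is $\kappa'\Delta_NL_{m'+1}\Delta_N^{-1}$. The images satisfy the braid relations and commute with $e$. The boxes that can be added to a rectangle have contents $l$ and $-r$, so by (A2) the quadratic relations hold after multiplication by $e$. We obtain a homomorphism $\phi_n:\cC_n\to eH_Ne$. By (A3) we may define
\[ \tau_n=\frac{\tr_N\circ\,\phi_n}{\tr_m(e_\lambda)\tr_{m'}(e_\mu)}. \]

\emph{The Markov conditions.} Let $w=\s_N\cdots\s_{m+n+1}$. Checking on $e$ and on the generators, as for \eqref{shift}, we find $\phi_{n+1}(F(h))=w^{-1}\phi_n(h)w$. So \eqref{markov} follows from (A1) and from \eqref{two} for $\tr$, with $\theta=w\s_{m+n}w^{-1}$.

\emph{The Temperley-Lieb relations.} Let $\nu<\infty$. By (A3) it suffices to show that the images of the relations act by zero on the simple modules with at most two columns. This is clear for $\omega_3$. It is also clear for $\Omega$ when $(\lambda,\kappa)=(\emptyset,P')$. Suppose that $\lambda$ is a column of length $r=m$, and take a tableau with at most two columns in which $1,\dots,m$ fill $\lambda$. If $m+1$ and $m+2$ lie in the same column, then $1+p\s_{m+1}$ kills the corresponding vector. Otherwise one of them has content $-r$, and $(\kappa L_{m+1}-P')(\kappa L_{m+2}-P')$ kills it. As the $L_i$ act diagonally, $\phi_n(\Omega)$ acts by zero. Conjugation by $\Delta_N$ gives the same result for $\Omega'$.

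\emph{The values.} By the multiplicativity in (A1), the value of $\tau$ on a split element is a product of two factors, one for each end. Conjugation by $\Delta_{n+m'}\Delta_n^{-1}$ transforms the map $\cR_n\to H_{n+m'}$ at the right end into the map $\s_i\mapsto\s_{m'+i}e_\mu$, $b_1\mapsto\kappa'L_{m'+1}e_\mu$, which has the form of the map at the left end. So we may take $m'=0$ and compute only $\tau(x^i)$.

The quadratic relation gives
\[ L_{m+1}=1+z\sum_{i=1}^m(\s_i\cdots\s_{m-1})\,\s_m\,(\s_{m-1}\cdots\s_i). \]
The image of $t_{n+1}$ is the conjugate of $\kappa L_{m+1}e_\lambda$ by $\s_{m+n}\cdots\s_{m+1}$, and this braid commutes with $H_m$. Hence \eqref{two} gives, for $h\in\cL_n$,
\[ \tr_{N+1}\big(\phi_{n+1}(ht_{n+1})\big)=\kappa\tr_N\big(\phi_n(h)(d+vzZ)\big),\qquad
Z=\sum_{i=1}^m(\s_i\cdots\s_{m-1})(\s_{m-1}\cdots\s_i). \]
Now $Z=\Delta_m(L_1+\dots+L_m)\Delta_m^{-1}$, so $Ze_\lambda=\sum_{\square\in\lambda}q^{\ct(\square)}e_\lambda$. Therefore $\tau(s_1[h])=\xi(\lambda,\kappa)\,\tau([h])$. Since $\tau(\one)=1$, the proposition follows.
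\end{proof}

\subsection{Classification in type $\tilde A$}

\begin{theorem}\label{mainA}
\begin{enumerate}
\item Let $K$ be any commutative ring in which $p$ and $1+q$ are invertible. Then $M(\ATL)$ is free on the classes $[(ff')^kf]_2$, $k\ge0$. Consequently, for every sequence $(\alpha_k)_{k\ge1}$ in $K$, the tower $(\ATL_n)$ has exactly one normalized Markov trace $\tau$ such that
\[ \tau_2\big((ff')^k\big)=\alpha_k\qquad\text{for all }k\ge1. \]
\item For any $K,p,v,d$ as in section 2, the module $M(\widehat H)$ is free on the classes $s_{k_1}\cdots s_{k_r}\one$, where $r\ge0$ and $k_1\le\dots\le k_r$ are nonzero integers with sum zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) follows from Corollary \ref{degA} and Lemma \ref{module}, since $s_k$ has degree $k$.

We prove (1). By Corollary \ref{degA} and Lemmas \ref{module} and \ref{lead}, $M(\ATL)$ is the image of $\ATL_2$. We have $[1]_2=d^2\one$ and
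\[ [f']_2=[f]_2=\frac{(d+pv)\,d}{1+q}\,\one=\one. \]
Every longer alternating word in $f,f'$ has class $[(ff')^k]=[(ff')^kf]$ for some $k\ge1$. So the stated classes span.

By change of ground ring, it is enough to prove their independence over $\Z[p^{\pm1},(1+q)^{-1}]$. For $r\ge1$, take the construction of Proposition \ref{exist} with $\lambda$ a column of length $r$, $\kappa=1$ and $\mu=\emptyset$. Pulling back along $\cE_n\to\cC_n$ gives a Markov trace $\tau^{(r)}$ on $(\ATL_n)$, with values in $\Q(p)$ and with $\tau^{(r)}_2(f)=1$.

In $\cE_2$ we have $\s_1f=f\s_1=pf$, so
\[ f(X_1^{\pm1}+X_2^{\pm1})f=(1+q^{\pm1})\,ft^{\pm1}f. \]
Consider a tableau with at most two columns in which $1,\dots,r$ fill $\lambda$. If $r+1$ and $r+2$ lie in different columns, then their contents are $1$ and $-r$, in some order. Hence, modulo $(\omega_3)$, the map $\phi_2$ sends $f(X_1^{\pm1}+X_2^{\pm1})$ to $(q^{\pm1}+q^{\mp r})\phi_2(f)$. Since $ff'f=(ftf)(ft^{-1}f)$, we obtain
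\[ \tau_2^{(r)}\big((ff')^kf\big)=u_r^k,\qquad u_r=\frac{2+q^{r+1}+q^{-r-1}}{2+q+q^{-1}}. \]
The $u_r$ are pairwise distinct. A linear relation among the classes would give a polynomial vanishing at all of them, so it is trivial.

Finally, normalization fixes the value $d^{-1}$ on the basis element $[f]_2=\one$, and leaves the other values free.
\end{proof}

\begin{remark}\label{error}
The trace $\rho$ of \cite{AH} comes from $t\mapsto1$, and has $\alpha_k=d^{-1}$ for all $k$. The homomorphism $t\mapsto\s_1^2$, $\s_i\mapsto\s_{i+1}$, followed by $d^{-2}\tr_{n+1}$, is a normalized Markov trace with
\[ \alpha_k=d^{-1}u_1^k,\qquad u_1=1+\frac{(q-1)(q^3-1)}{q(1+q)^2}. \]
For $q^3\ne1$ this is an explicit counterexample to \cite[Theorem 5.5]{AH}.

The proof given there relies on \cite[Proposition 4.4]{AH}, according to which a rotation-invariant trace on $\ATL_3$ takes the same value on all basis elements of a given length. However, rotation does not exchange the two directions in which a word can run around the triangle. Write $f_1,f_2,f_0$ for the idempotents attached to $\s_1,\s_2,a_3$. Then
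\[ f_1F(f')f_2=\tfrac1{1+q}f_1f_2-q^{-1}f_1f_0f_2,\qquad
f_2F(f')f_1=\tfrac q{1+q}f_2f_1-q\,f_2f_0f_1. \]
The trace $\rho_3$ takes the value $d^{-2}$ on both left sides and on $f_1f_2$. Hence
\[ \rho_3(f_1f_0f_2)=-\frac{q^3}{(1+q)^3},\qquad \rho_3(f_2f_0f_1)=-\frac1{(1+q)^3}. \]
So $\rho$ itself separates the two directions. The two equations used at each step of \cite[\S5.2]{AH} therefore involve three unknowns rather than two, and $\alpha_k$ remains free.
\end{remark}

\subsection{Classification in types $\tilde B$, $\tilde C$ and $\tilde D$}

\begin{proposition}\label{free}
Assume $(*_1)$. Then the $x^iy^j$ with $0\le i<\nu$ and $0\le j<\nu'$ form a basis of $M(\cC^{\nu,\nu'})$.
\end{proposition}

\begin{proof}
They span by Corollary \ref{span}. For independence we may take for $K$ the universal ground ring. In the Hecke case this is the ring of Laurent polynomials over $\Z$ in $p,v,P,P',Q,Q'$, with $z$ and all the $v^2q^j-1$ inverted; note that $(*_1)$ forces $z$ to be a unit. In the Temperley-Lieb case we omit $v$ and invert the $q^j-1$, $j\ge1$.

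A linear relation is a polynomial $G$ in $x,y$ whose coefficients are Laurent polynomials in $P,P',Q,Q'$ over the field $k=\Q(p,v)$, respectively $k=\Q(p)$. By Proposition \ref{exist}, $G$ vanishes whenever we specialize $P,P',Q,Q'$ in $k^\times$ and replace $x,y$ by the values of $\xi$ on two data.

In the Hecke case, the triples $(\kappa,P,P')=(\kappa,\kappa q^l,\kappa q^{-r})$, with $\kappa\in k^\times$ and $r,l\ge1$, are Zariski dense in $(k^\times)^3$. The same holds at the other end. So $G$ vanishes identically when $x$ and $y$ are replaced by the expressions given by \eqref{xi}, with $\kappa,\kappa'$ two new indeterminates. These expressions are nonconstant in $\kappa$ and in $\kappa'$ respectively, hence algebraically independent over $k(P,P',Q,Q')$. Thus $G=0$.

In the Temperley-Lieb case, specialize $(P,P')=(\kappa q,\kappa q^{-r})$ with $r\ge1$. The data give the values $-(P+P')/p$ and $dP'$ of $\xi$, and also $dP$ if $\nu=3$. These $\nu$ values are distinct. Likewise we get $\nu'$ distinct values at the other end. Since $\deg_xG<\nu$ and $\deg_yG<\nu'$, the specialization of $G$ is zero. These specializations of $(P,P',Q,Q')$ are Zariski dense, so $G=0$.
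\end{proof}

Before stating the classification, we show that the hypothesis cannot be removed.

\begin{proposition}
Let $K$ be a field in which $q$ is not a root of unity. If $v^2\in q^{\Z}$, then the $x^iy^j$ are linearly dependent in $M(\cC)$.
\end{proposition}

\begin{proof}
We have $v^2\neq1$, because $zd\ne0$. Replacing $p$ by $-p^{-1}$ changes neither the tower nor its Markov traces, so we may assume that $v^2q^{n-1}=1$ with $n\ge2$. Let $\alpha\in\cL_n$ and $\beta\in\cR_n$ be the images of $\omega_nt_1\cdots t_n\omega_n$. Each $\s_i$ acts on them by $p$, on either side. For the trace $h\mapsto[h]$, Lemma \ref{cut} therefore reads
\[ (vq^{k-1}-v^{-1})\,\Phi_k(\alpha,\beta)=p^{-1}(q^k-1)\,\Phi_{k-1}(\alpha,\beta). \]
The left side vanishes for $k=n$. By descending induction, $\Phi_0(\alpha,\beta)=0$. On the other hand, $\omega_n^2$ is a nonzero multiple of $\omega_n$. So, by Lemma \ref{lead}, $\Phi_0(\alpha,\beta)$ is a nonzero multiple of $U(x)W(y)$, where $U$ and $W$ are monic polynomials of degree $n$.
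\end{proof}

For the gradings of \S\ref{types}, the class $x^iy^j$ has degree $i$ modulo $2$ in type $\tilde B$, and degree $(i,j)$ modulo $2$ in type $\tilde D$. Propositions \ref{free} and \ref{degBD}, with Lemma \ref{trunc}, now give the second main theorem.

\begin{theorem}\label{mainC}
\begin{enumerate}
\item Suppose that $q^j-1$ is a unit of $K$ for all $j\ge1$. Then the module $M$ of each Temperley-Lieb tower of type $\tilde C$, $\tilde B$ or $\tilde D$ is free of rank four, with respective bases
\[ \{1,x,y,xy\},\qquad\{1,x^2,y,x^2y\},\qquad\{1,x^2,y^2,x^2y^2\}. \]
\item Suppose that $v^2q^j-1$ is a unit of $K$ for all $j\in\Z$. In type $\tilde D$, suppose the same of $v^2q^j+1$. Then the module $M$ of each Hecke tower of type $\tilde C$, $\tilde B$ or $\tilde D$ is free, with respective bases
\[ \{x^iy^j\}_{i,j\ge0},\qquad\{x^{2i}y^j\}_{i,j\ge0},\qquad\{x^{2i}y^{2j}\}_{i,j\ge0}. \]
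\end{enumerate}
The parameters $P,P',Q,Q'$ in type $\tilde C$, and $Q,Q'$ in type $\tilde B$, are arbitrary units. In each case, every choice of values on the given basis is realized by exactly one Markov trace.
\end{theorem}

\renewcommand{\refname}{REFERENCES}
\begin{thebibliography}{99}

\bibitem{AH} S. Al Harbat, \emph{Markov trace on a tower of affine Temperley-Lieb algebras of type $\tilde A$}, arXiv:1311.7092.

\bibitem{AHC} S. Al Harbat, \emph{On the fully commutative elements of type $\tilde C$ and faithfulness of related towers}, arXiv:1509.01033.

\bibitem{AHBD} S. Al Harbat, \emph{On fully commutative elements of type $\tilde B$ and $\tilde D$}, arXiv:1803.04945.

\bibitem{BLP} R. P. Bakshi, T. T. Q. L\^e and J. H. Przytycki, \emph{Kauffman bracket skein module of the connected sum of two solid tori}, arXiv:2604.09971.

\bibitem{CM} B. Collins and S. Matsumoto, \emph{Weingarten calculus via orthogonality relations: new applications}, ALEA Lat. Am. J. Probab. Math. Stat. 14 (2017).

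\bibitem{Ge} M. Geck, \emph{Trace functions on Iwahori-Hecke algebras}, Banach Center Publ. 42 (1998).

\bibitem{GL} M. Geck and S. Lambropoulou, \emph{Markov traces and knot invariants related to Iwahori-Hecke algebras of type $B$}, J. Reine Angew. Math. 482 (1997).

\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori-Hecke algebras}, Oxford University Press, 2000.

\bibitem{GZ} P. M. Gilmer and J. K. Zhong, \emph{The Homflypt skein module of a connected sum of $3$-manifolds}, Algebr. Geom. Topol. 1 (2001), 605--625.

\bibitem{GrL} J. J. Graham and G. I. Lehrer, \emph{Diagram algebras, Hecke algebras and decomposition numbers at roots of unity}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003).

\bibitem{HK} J. Hoste and M. Kidwell, \emph{Dichromatic link invariants}, Trans. Amer. Math. Soc. 321 (1990).

\bibitem{HP} J. Hoste and J. H. Przytycki, \emph{An invariant of dichromatic links}, Proc. Amer. Math. Soc. 105 (1989).

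\bibitem{Jo} V. F. R. Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. 126 (1987).

\bibitem{KL} D. Kodokostas and S. Lambropoulou, \emph{A spanning set and potential basis of the mixed Hecke algebra on two fixed strands}, arXiv:1704.03676.

\bibitem{La} S. Lambropoulou, \emph{Knot theory related to generalized and cyclotomic Hecke algebras of type $B$}, J. Knot Theory Ramifications 8 (1999); arXiv:math/0405504.

\bibitem{LR} S. Lambropoulou and C. P. Rourke, \emph{Algebraic Markov equivalence for links in three-manifolds}, Compos. Math. 142 (2006).

\bibitem{Or} R. C. Orellana, \emph{Weights of Markov traces on Hecke algebras}, J. Reine Angew. Math. 508 (1999).

\bibitem{Pr} J. H. Przytycki, \emph{Kauffman bracket skein module of a connected sum of $3$-manifolds}, Manuscripta Math. 101 (2000); arXiv:math/9911120.

\bibitem{TZ} K. Tolmachov and H. Zhylinskyi, \emph{Generalized Markov traces and Jucys-Murphy elements}, arXiv:2507.19896.

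\bibitem{Tu} V. G. Turaev, \emph{The Conway and Kauffman modules of a solid torus}, Zap. Nauchn. Sem. LOMI 167 (1988).

\bibitem{We} H. Wenzl, \emph{Hecke algebras of type $A_n$ and subfactors}, Invent. Math. 92 (1988).

\end{thebibliography}

\end{document}
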